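\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\uC}{\mathrm{C}}
\newcommand{\uL}{\mathrm{L}}
\newcommand{\uU}{\mathrm{U}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cD}{\overline{\mathrm{D}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Mod}{\mathrm{Mod}}
\DeclareMathOperator{\diag}{diag}

\title{Distal models for actions of abelian, nilpotent and amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

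\begin{abstract}
Lindenstrauss proved that an ergodic measurably distal transformation has a
minimal distal model, and Edeko and Kreidler made the model canonical. We extend
this from $\Z$ to all countable virtually abelian groups, to all finitely generated
virtually nilpotent groups, and to those actions of countable amenable groups which
have a free factor with discrete spectrum. We also show that the statement fails for
every finitely generated abelian-by-cyclic group which is not virtually nilpotent.
The main tool is a criterion, in terms of stabilizers only, for a unitary cocycle of
an amenable group to be cohomologous to a continuous one.
\end{abstract}

\maketitle

Distality has two structure theories. By Furstenberg \cite{Fur63}, a metrizable
minimal system is distal exactly when it is the top of a tower of isometric
extensions. By Zimmer \cite{Zim76}, towers of extensions with relative discrete
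spectrum describe the distal systems of ergodic theory. Both theories apply to any
countable acting group, and for any such group an ergodic measure on a topologically
distal system gives a measurably distal one. For a single transformation there is a
converse: Lindenstrauss \cite{Lin99} showed that each ergodic distal $\Z$-system on a
standard probability space has a minimal distal model. Edeko and Kreidler
\cite{EK22a} removed the separability assumption and found a model which is canonical
and functorial.

Both proofs replace a measurable cocycle by a cohomologous continuous one (see
\cite[Theorem 3.1]{Lin99} and \cite{Der00}), and Edeko and Kreidler point out that
this step is what confines them to $\Z$. For other groups we know of results only in
special situations. Gutman and Lian \cite{GL19} construct strictly ergodic distal
models for certain abelian group extensions admitting a nilcycle, when the acting
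group is finitely generated and abelian. For groups with property (T) the problem
disappears, since ergodic distal systems then have discrete spectrum
(Chifan--Peterson and Ibarluc\'ia--Tsankov, see \cite{IT18}). To our knowledge the
following result is new already for $\Z^2$.

\begin{theoremA}
Let $G$ be a countable group and $(X;G)$ an ergodic distal system on an arbitrary
probability space. Assume one of the following.
\begin{enumerate}[(a)]
\item $G$ is virtually abelian.
\item $G$ is finitely generated and virtually nilpotent.
\item $G$ is amenable and some free factor of $(X;G)$ has a distal model, for
instance a free factor with discrete spectrum.
\end{enumerate}
Then $(X;G)$ has a canonical minimal distal model. It depends functorially on
$(X;G)$, and every distal model is a factor of it. If $X$ is separable, there is also
a metrizable minimal distal model.
\end{theoremA}

Some hypothesis is needed, even for free actions of polycyclic groups.

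\begin{theoremB}
Let $G$ be a finitely generated group having an abelian normal subgroup with cyclic
quotient. Then every ergodic distal $G$-system has a distal model if and only if $G$
is virtually nilpotent.
\end{theoremB}

Thus the theorem of Lindenstrauss fails for the lamplighter group, for the groups
$\mathrm{BS}(1,n)$ with $n\geq 2$, for $\Z^2\rtimes_A\Z$ with $A$ hyperbolic, and for
all groups mapping onto one of these, such as the nonabelian free groups.

Stabilizers are behind both theorems. The lower levels of a distal tower need not be
free even if the top is, and a cocycle over such a level restricts to representations
of the stabilizers. We show that, for amenable groups, these representations are the
only obstruction to making the cocycle continuous. For abelian groups the obstruction
vanishes. For nilpotent groups it does not, but it can be removed by enlarging the
distal model of the base without changing the underlying measure-preserving system.
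For the remaining groups of Theorem B it can persist in every model.

\medskip
\textbf{Organization of the article.} Section 1 identifies the candidate for the
canonical model. Section 2 contains the criterion for cocycles of amenable groups,
Theorem \ref{cocycle}. Section 3 supplies the additional construction needed for
nilpotent groups, Theorem \ref{prescribed}. Theorem A is proved in Section 4 and
Theorem B in Section 5, which ends with the cases we leave open.

\medskip
\textbf{Preliminaries and notation.} Throughout, $G$ is a countable discrete group,
$\T$ is the unit circle, $\e(t)=\exp(2\pi i t)$, and
$\widehat N=\mathrm{Hom}(N,\T)$ for a group $N$. If $N$ is normal in $G$, then $G$
acts on $\widehat N$ by $(g\chi)(n)=\chi(g^{-1}ng)$.

A \emph{topological system} $(K;G)$ is an action by homeomorphisms of a compact
Hausdorff space. Two points $x,x'$ are \emph{proximal} if
$\lim g_\alpha x=\lim g_\alpha x'$ for some net in $G$. The system is \emph{distal}
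if proximal points are equal. Products, subsystems and factors of distal systems are
distal, and each orbit closure in a distal system is minimal
\cite[Chapter 5]{Aus88}.

A \emph{measure-preserving system} $(X;G)$ is a probability space with a right action
$f\mapsto f\circ g$ of $G$ by integral-preserving $*$-automorphisms of
$\uL^\infty(X)$. For a factor $Y$ we regard $\uL^\infty(Y)$ as a subset of
$\uL^\infty(X)$. Separable systems, and extensions between them, are realized by
Borel actions and maps on standard probability spaces, uniquely up to null sets. We
then write $G_y$ for the stabilizer of a point $y$. A system is \emph{free} if it is
separable and almost all stabilizers are trivial.

By a \emph{subalgebra} we mean an invariant unital $\uC^*$-subalgebra
$A\subset\uL^\infty(X)$. Its Gelfand space $K_A$ is a topological system with a fully
supported invariant measure, and is metrizable if and only if $A$ is separable. The
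\emph{models} of $(X;G)$ are the systems $K_A$ with $A$ dense in $\uL^1(X)$, see
\cite[Chapter 12]{EFHN15}.

A \emph{cocycle} over $Y$ is a family of unitary $d\times d$-matrices
$c(g)=c(g,\cdot)$ with entries in $\uL^\infty(Y)$ such that
$c(gg',y)=c(g,g'y)c(g',y)$. For measurable $u\colon Y\to\uU(d)$, the cocycle
$c^u(g,y)=u(gy)c(g,y)u(y)^{-1}$ is \emph{cohomologous} to $c$.

An extension $X$ of $Y$ has \emph{relative discrete spectrum} if the finitely
generated invariant $\uL^\infty(Y)$-submodules of $\uL^\infty(X)$ have dense union in
$\uL^1(X)$. If $X$ is ergodic, one may restrict to modules with an orthonormal basis
over $Y$, and $G$ moves such a basis by unitary matrices (see \cite{EHK21} or
\cite[Section 3]{IT18}; neither assumes separability). Hence a dense subspace of
$\uL^1(X)$ is then spanned by the entries of the vectors $f\in\uL^\infty(X)^d$,
$d\geq1$, which satisfy
\begin{equation}\label{eigen}
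  f\circ g=c(g)f\qquad(g\in G)
\end{equation}
for some cocycle $c$ over $Y$. A system $X$ is \emph{distal} if it has an increasing
chain of factors $(X_\eta)_{\eta\leq\eta_0}$, indexed by ordinals, such that $X_0$ is
trivial, $X_{\eta_0}=X$, each $X_{\eta+1}$ has relative discrete spectrum over
$X_\eta$, and each factor at a limit ordinal is generated by the earlier ones.

Finally, we use two theorems of Ornstein and Weiss \cite{OW80} on a
measure-preserving action of a countable amenable group on a standard probability
space. First, on an invariant conull set the orbit relation is an increasing union of
Borel equivalence relations with finite classes. Second, let the action be free and
let $B$ be a \emph{tile}, i.e., a finite set some of whose right translates partition
the group. Then for each $\varepsilon>0$ there is a Borel set $E$ such that the sets
$xE$, $x\in B$, are disjoint and $BE$ has measure greater than $1-\varepsilon$.

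\section{The largest distal subalgebra}

We first separate the choice of a canonical model from the problem of existence. The
algebra below is an analogue of the algebra of distal functions on a group studied by
Knapp \cite{Kna67}. The argument for minimality is taken from \cite{Lin99} and
\cite{EK22a}.

\begin{definition}
A subalgebra $A\subset\uL^\infty(X)$ is \emph{distal} if $(K_A;G)$ is distal.
\end{definition}

\begin{proposition}\label{largest}
Every measure-preserving system $(X;G)$ has a largest distal subalgebra $\D(X)$. If
$(X;G)$ is ergodic, then $K_A$ is minimal for every distal subalgebra $A$.
\end{proposition}

\begin{proof}
The Gelfand space of the algebra generated by all distal subalgebras embeds
equivariantly into the product of their Gelfand spaces, so it is distal.

Let $X$ be ergodic and $A$ distal. If $A$ is separable, then almost every orbit in
$K_A$ is dense, so $K_A$ is minimal. In general, suppose that a nonzero $f\in A$
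vanishes on a nonempty closed invariant subset of $K_A$. Then $f$ generates a
separable distal subalgebra whose Gelfand space is not minimal, a contradiction.
\end{proof}

Let $\cD(X)$ be the set of bounded functions in the $\uL^1$-closure of $\D(X)$. This
is the $\uL^\infty$-space of a factor, and $X$ has a distal model if and only if
$\cD(X)=\uL^\infty(X)$.

\begin{remark}\label{metrizable}
If $X$ is separable and has a distal model, then any countable subset of $\D(X)$ lies
in $\uC(L)$ for a metrizable distal model $L$. Indeed, add to it a countable subset
of $\D(X)$ which is dense in $\uL^1(X)$, and take the subalgebra generated.
\end{remark}

\begin{lemma}\label{rules}
Let $(X;G)$ be a measure-preserving system.
\begin{enumerate}[(i)]
\item If $Y$ is a factor, then $\D(Y)=\D(X)\cap\uL^\infty(Y)$. Every automorphism of
$X$ commuting with $G$ preserves $\D(X)$.
\item Let $S$ generate $G$ and let $f\in\uL^\infty(X)^d$. If for each $s\in S$ there
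is a unitary matrix $c_s$ over $\D(X)$ with $f\circ s=c_sf$, then $f\in\D(X)^d$.
\item $\D(X)$ does not change when $G$ is replaced by a subgroup of finite index.
\item If $X$ is partitioned into invariant sets $X_1,\dots,X_r$ of positive measure,
then $\D(X)=\bigoplus_i\D(X_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This follows from maximality, since subalgebras of distal algebras are distal.

(ii) The $\uC^*$-algebra $A$ generated by $\D(X)$ and the entries of $f$ is
invariant. On pairs $x,x'\in K_A$ with the same image in $K_{\D(X)}$, the continuous
function $\|f(x)-f(x')\|_2$ is invariant under $S$, hence under $G$. A proximal pair
has the same image in $K_{\D(X)}$ and therefore satisfies $f(x)=f(x')$. Thus $x=x'$,
and $A$ is distal.

(iii) It suffices to treat a normal subgroup $H$ of finite index. A topological
$G$-system is distal if and only if it is distal for $H$, because each net in $G$ has
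a subnet in a single coset $gH$. By normality, $G$ permutes the $H$-distal
subalgebras, so the largest one is $G$-invariant.

(iv) Finite disjoint unions of distal systems are distal. Conversely, restricting the
functions of a subalgebra to $X_i$ amounts to passing to a subsystem.
\end{proof}

\section{Continuous cocycles for amenable groups}

A cocycle of $\Z$ is a single arbitrary function, which can be perturbed at will. For
other groups the cocycle identity has to be preserved, so we perturb only within a
cohomology class and then pass to a uniform limit.

\begin{theorem}\label{cocycle}
Let $G$ be amenable, $(L;G)$ a metrizable topological system, $\nu$ an invariant
probability measure, and $c$ a $\uU(d)$-valued cocycle over $(L,\nu)$. Suppose there
is a continuous cocycle $b\colon G\times L\to\uU(d)$ with
\[
  c(g,y)=b(g,y)\qquad\text{for almost all $y\in L$ and all $g\in G_y$.}
\]
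Then $c$ is cohomologous to a continuous cocycle. In particular, this holds for every
$c$ if $(L,\nu;G)$ is free.
\end{theorem}

Up to replacing $c$ by a cohomologous cocycle, the hypothesis is clearly also
necessary. For free $\Z$-actions one recovers the unitary case of the theorems of
Lindenstrauss and Derrien, whose real-valued predecessor is due to Kochergin
\cite{Koc76}. The proof corrects $b$ and $c$ in turn, in the manner of the
intertwining arguments used for operator algebras (cf.\ \cite{EvK97}).

\begin{proof}
Choose finite sets $F_j\subset G$, $j\geq 0$, with $F_0=\{1\}$ and
\begin{equation}\label{folner}
  \sum_j\frac{|F_jg\,\triangle\,F_j|}{|F_j|}<\infty\qquad(g\in G).
\end{equation}
Measurable objects will be considered on an invariant conull Borel set on which the
cocycle identity and the hypothesis hold everywhere, and on which the orbit relation
is an increasing union of finite Borel equivalence relations $R_j$. We let $R_0$ be
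equality. After passing to a subsequence, the sets
\[
  E_j=\{y : (y,gy)\in R_j\text{ for all }g\in F_j\}
\]
satisfy $\nu(E_j)\geq1-2^{-j}$. Say that two cocycles \emph{agree on $R_j$} if they
coincide at all $(g,y)$ with $(y,gy)\in R_j$. Starting from $c_0=c$ and $b_0=b$, we
construct Borel cocycles $c_j$ and continuous cocycles $b_j$ which agree on $R_j$.

Let $c_j$ and $b_j$ be given. Pick a base point in each $R_{j+1}$-class in a Borel
way. If $z$ is the base point of the class of $y$ and $y=tz$, put
\[
  w(y)=c_j(t,z)\,b_j(t,z)^{-1}.
\]
This does not depend on $t$, since $c_j(\cdot,z)$ and $b_j(\cdot,z)$ coincide on
$G_z$. By the cocycle identity, $b_j^w$ agrees with $c_j$ on $R_{j+1}$. It therefore
agrees with $b_j$ on $R_j$, that is,
\begin{equation}\label{equivariant}
  b_j(g,y)^{-1}\,w(gy)\,b_j(g,y)=w(y)\qquad\text{if }(y,gy)\in R_j.
\end{equation}
Write $w=\exp(ia)$, where $a(y)$ is Hermitian with spectrum in $(-\pi,\pi]$. Borel
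functional calculus commutes with unitary conjugation, so $a$ also satisfies
\eqref{equivariant}.

The theorems of Lusin and Tietze give a continuous Hermitian-valued map $a'$ on $L$
with $\|a'\|\leq\pi$ and $\nu(\{a'\neq a\})\leq2^{-j}/|F_j|$. Define continuous maps
\[
  a''(y)=\frac1{|F_j|}\sum_{t\in F_j}b_j(t,y)^{-1}a'(ty)\,b_j(t,y),
  \qquad v=\exp(ia'').
\]
If $y\in E_j$ and $a'=a$ on $F_jy$, then every summand equals $a(y)$. Hence
$u_j=vw^{-1}$ equals the identity matrix outside a set of measure at most $2^{1-j}$.
Moreover, $b_j(g,y)^{-1}a''(gy)b_j(g,y)$ is the same average as $a''(y)$, taken over
$F_jg$ instead of $F_j$. Since $a\mapsto\exp(ia)$ is $1$-Lipschitz on Hermitian
matrices, we get for all $g\in G$ and all $y\in L$
\begin{equation}\label{uniform}
  \|b_j^v(g,y)-b_j(g,y)\|=\|b_j(g,y)^{-1}v(gy)b_j(g,y)-v(y)\|
  \leq\pi\,\frac{|F_jg\,\triangle\,F_j|}{|F_j|}.
\end{equation}
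Set $b_{j+1}=b_j^v$ and $c_{j+1}=c_j^{u_j}$. These agree on $R_{j+1}$ because
$(b_j^w)^{u_j}=b_j^v$.

By \eqref{folner} and \eqref{uniform}, $b_j(g,\cdot)$ converges uniformly for each
$g$, and the limit is a continuous cocycle $b_\infty$. By the Borel--Cantelli lemma,
the products $u_j\cdots u_0$ are eventually constant almost everywhere; call the
limit $u$. For almost every $y$ and every $g$ we have $c_j(g,y)=b_j(g,y)$ for all
large $j$. Thus $c^u=b_\infty$.
\end{proof}

\section{Cocycles with prescribed characters for nilpotent groups}

To apply Theorem \ref{cocycle} we need one continuous cocycle with the right values
on the stabilizers. For nilpotent groups it is provided by the next result.

\begin{theorem}\label{prescribed}
Let $G$ be finitely generated, torsion-free and nilpotent, and let $N$ be a normal
subgroup with $Q=G/N$ torsion-free. Let $(Y;G)$ be a separable system with a distal
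model such that $G_y=N$ almost everywhere. Let $y\mapsto\chi_y\in\widehat N$ be
measurable with $\chi_{gy}=g\chi_y$. Then there is a $\T$-valued cocycle $b$ over $Y$
such that $b(g,\cdot)\in\D(Y)$ for $g\in G$ and $b(n,y)=\chi_y(n)$ for $n\in N$.
\end{theorem}

One cannot ask for $b$ to be continuous on a model given in advance.

\begin{example}
Let $G$ be the Heisenberg group, generated by $s,t$ with $st=tsn$ and $n$ central.
Let it act through $\Z^2$ on the square $L$ of the dyadic odometer. Suppose that $b$
is a continuous $\T$-valued cocycle with $b(n,\cdot)=\e(\theta)$. As $L$ is totally
disconnected, $b(s,\cdot)=\e(f)$ and $b(t,\cdot)=\e(f')$ with continuous real $f,f'$.
Then $(f\circ t-f)-(f'\circ s-f')-\theta$ is continuous and integer-valued, so its
integral $-\theta$ is rational. For irrational $\theta$, Theorem \ref{prescribed}
therefore yields a cocycle which is not cohomologous to any continuous cocycle on
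$L$. So the cocycle theorem used in \cite{Lin99} and \cite{EK22a} is false for this
group.
\end{example}

We prove Theorem \ref{prescribed} by arranging that the derivatives of $b$ of some
high order are continuous. For functions on a $G$-space, including $G$ and $Q$ with
left multiplication, write
\[
  \partial_sF(y)=F(sy)-F(y),\qquad \Delta_sF(y)=F(sy)/F(y)
\]
in the real and in the $\T$-valued case, respectively. For
$\mathbf s=(s_1,\dots,s_m)$ put
$\partial_{\mathbf s}=\partial_{s_1}\cdots\partial_{s_m}$, and likewise for $\Delta$.
Fix a finite generating set $S$ of $G$ and write $\bar g=gN$. If $Q$ is trivial,
then $b(n,y)=\chi_y(n)$ works by Lemma \ref{rules} (ii), so we assume that it is not.

Refining the upper central series of $Q$, and the intersections of $N$ with the upper
central series of $G$, gives a central series of $G$ through $N$ with infinite cyclic
quotients. Choose generators $a_1,\dots,a_{h'}$ for these quotients, from the top
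down, so that $N=\langle a_{h+1},\dots,a_{h'}\rangle$. Each $g\in G$ is uniquely a
product $a_1^{x_1(g)}\cdots a_{h'}^{x_{h'}(g)}$. By a theorem of Hall \cite{Hal69},
\begin{equation}\label{hall}
  x_i(gg')=x_i(g)+x_i(g')+H_i\big((x_j(g))_{j<i},(x_j(g'))_{j<i}\big)
\end{equation}
with rational polynomials $H_i$. The first $h$ coordinates identify $Q$ with $\Z^h$
as a set, and $\sigma(x)=a_1^{x_1}\cdots a_h^{x_h}$ is a section $Q\to G$.

Let $\ell\geq1$ bound the degrees of the $H_i$. Give the variable $x_i$ the weight
$w_i=(\ell+1)^{i-1}$ and put $m=(\ell+1)^{h'}$. Then a polynomial of degree at most
$\ell$ has weighted degree less than $m$, and by \eqref{hall}, for fixed $s\in G$,
\begin{equation}\label{weights}
  x_i(sg)-x_i(g)\text{ is a polynomial in $(x_j(g))_{j<i}$ of weighted degree
  less than }w_i.
\end{equation}
Let $\mathcal P$ be the set of polynomials on $Q=\Z^h$ of degree at most $\ell$ with
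coefficients in $[0,1]$. We regard it as a finite-dimensional cube.

\begin{lemma}\label{phases}
For $\chi\in\widehat N$ define $p_\chi\colon G\to\T$ by
$p_\chi(\sigma(x)n)=\chi(n)$.
\begin{enumerate}[(i)]
\item $p_\chi(gn)=p_\chi(g)\chi(n)$ for $g\in G$ and $n\in N$.
\item $\Delta_{\mathbf s}p_\chi=1$ for all $\mathbf s\in S^m$.
\item For each $t\in G$ there is $P\in\mathcal P$, depending on $\chi$ in a Borel
way, with $p_\chi(gt)=p_{t\chi}(g)\,\e(P(\bar g))$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. We have $p_\chi=\e(\sum_{i>h}\theta_ix_i)$, where
$\chi(a_i)=\e(\theta_i)$ and $\theta_i\in[0,1)$. By \eqref{weights}, each
$\partial_s$ lowers the weighted degree of a polynomial, which gives (ii).

By (i), the quotient $p_\chi(gt)/p_{t\chi}(g)$ depends only on $\bar g$. At
$g=\sigma(x)$ it equals $\e(\sum_{i>h}\theta_ix_i(\sigma(x)t))$. By \eqref{hall}, the
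sum is a real polynomial in $x\in\Z^h$ of degree at most $\ell$. Reducing its
coefficients modulo $1$ proves (iii).
\end{proof}

\begin{lemma}\label{cutoff}
Let $F\subset Q$ be finite with $1\in F$ and let $\varepsilon>0$. There are a tile
$B\subset Q$ with $1\in B$ and a function $\kappa\colon Q\to\R$ vanishing outside $B$
such that
\begin{enumerate}[(i)]
\item the set $B^\circ=\{x:\kappa=1\text{ on }Fx\}\subset B$ has at least
$(1-\varepsilon)|B|$ elements, and
\item $\|\partial_{\mathbf s}(\kappa P)\|_\infty\leq\varepsilon$ for all
$P\in\mathcal P$ and $\mathbf s\in S^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $r\geq1$ let $r_i=r^{w_i}$, $\delta_r(x)=(x_i/r_i)_{i\leq h}$ and
$B=\{x:0\leq x_i<r_i\}$. By induction along the central series, the right translates
of $B$ by the elements $\bar a_h^{\,r_hk_h}\cdots\bar a_1^{\,r_1k_1}$, $k\in\Z^h$,
partition $Q$. Choose a small $\eta>0$ with $(1-4\eta)^h>1-\varepsilon$ and
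$\rho\in\uC_c^\infty((0,1)^h)$ with $\rho=1$ on $[\eta,1-\eta]^h$. We show that
$\kappa=\rho\circ\delta_r$ works for large $r$.

By \eqref{weights}, for each $s\in G$ there is a polynomial map $\Phi_s$ with
\[
  \delta_r(sx)=\Phi_s(1/r,\delta_r(x)),\qquad\Phi_s(0,\xi)=\xi.
\]
So for large $r$ the set $B^\circ$ contains every $x$ with
$\delta_r(x)\in[2\eta,1-2\eta]^h$, which gives (i).

The map $(\tau,\xi)\mapsto(\tau,\Phi_s(\tau,\xi))$ is unitriangular, hence a
diffeomorphism. If $\psi$ is smooth with compact support in $[0,1]\times\R^h$, it
follows that
\[
  \psi(\tau,\Phi_s(\tau,\xi))-\psi(\tau,\xi)=\tau\,\psi_1(\tau,\xi)
\]
with $\psi_1$ of the same kind. Iterating, we see that $\partial_{\mathbf s}$ applied
to $x\mapsto\psi(1/r,\delta_r(x))$ is $O(r^{-m})$ uniformly on $Q$. A monomial
$x^\alpha$ of degree at most $\ell$ has weighted degree $w<m$, and
$\kappa(x)x^\alpha=r^w\psi(1/r,\delta_r(x))$ for
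$\psi(\tau,\xi)=\xi^\alpha\rho(\xi)$. Hence
$\|\partial_{\mathbf s}(\kappa P)\|_\infty=O(1/r)$ uniformly in $P\in\mathcal P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prescribed}]
We may assume that $Y=(L,\nu)$ is a metrizable distal model. As $\nu$ has full
support, $N$ acts trivially on $L$, so $Q$ acts on $L$. Choose recursively finite
sets $F_1\subset F_2\subset\cdots$ exhausting $Q$, together with
$B_k,B_k^\circ,\kappa_k$ given by Lemma \ref{cutoff} for $F_k$ and $2^{-k}$, so that
$B_kB_k^{-1}\subset F_{k+1}$. Take Borel sets $E_k$ such that the sets $xE_k$,
$x\in B_k$, are disjoint and $\nu(B_kE_k)>1-2^{-k}$. We choose them inside an
invariant conull set on which $Q$ acts freely and $\chi$ is equivariant. We
abbreviate $p_z=p_{\chi_z}$.

\emph{Step 1: a solution on each tower.} For $y=tz$ with $z\in E_k$ and
$\bar t\in B_k$, put
\[
  c_k(g,y)=p_z(gt)/p_z(t)\qquad(g\in G),
\]
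and put $c_k(g,y)=1$ for $y\notin B_kE_k$. By Lemma \ref{phases} (i) this is well
defined, and on $B_kE_k$
\begin{equation}\label{onN}
  c_k(n,y)=\chi_z(t^{-1}nt)=\chi_y(n)\qquad(n\in N).
\end{equation}
Fix $g,g'\in G$ and $\mathbf s\in S^m$. For all large $k$ and all
$y=tz\in B_k^\circ E_k$, the definition and Lemma \ref{phases} (ii) give
\begin{equation}\label{local}
\begin{gathered}
  c_k(gg',y)=c_k(g,g'y)\,c_k(g',y),\\
  \big(\Delta_{s_1}\cdots\Delta_{s_{m-1}}c_k(s_m,\cdot)\big)(y)
  =\Delta_{\mathbf s}p_z(t)=1,
\end{gathered}
\end{equation}
because all points involved lie in the column $B_kz$.

\emph{Step 2: comparing consecutive towers.} Let $E_k'$ be the set of $z\in E_k$ of
the form $z=x_0z'$ with $z'\in E_{k+1}$ and $B_kx_0\subset B_{k+1}$. Since
$1\in B_k$, both $x_0$ and $z'$ are determined by $z$. Since
$B_kB_k^{-1}\subset F_{k+1}$, the set $B_kE_k'$ contains
$B_kE_k\cap B_{k+1}^\circ E_{k+1}$, so its measure exceeds $1-2\cdot2^{-k}$.

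Apply Lemma \ref{phases} (iii) to $\chi_{z'}$ and $\sigma(x_0)$. It gives a Borel map
$z\mapsto P_z\in\mathcal P$ on $E_k'$ with
$p_{z'}(g\sigma(x_0))=p_z(g)\e(P_z(\bar g))$ for all $g$. Consequently
\begin{equation}\label{compare}
  c_{k+1}(g,xz)=c_k(g,xz)\,\e\big(P_z(\bar gx)-P_z(x)\big)
  \qquad(z\in E_k',\ x\in B_k,\ g\in G).
\end{equation}

\emph{Step 3: a continuous correction.} By Lusin's theorem there is a compact set
$C_k\subset E_k'$ on which $z\mapsto P_z$ is continuous and for which
$\nu(B_kC_k)>1-3\cdot2^{-k}$. The compact sets $xC_k$, $x\in B_k$, are disjoint, so
$C_k$ has an open neighborhood $U_k$ with the sets $xU_k$, $x\in B_k$, disjoint. By
Tietze's theorem there is a continuous map $L\to\mathcal P$, $z\mapsto\tilde P_z$,
which equals $P_z$ on $C_k$ and vanishes outside $U_k$. Define $v_k\in\uC(L)$ by
\[
  v_k(y)=\sum_{x\in Q}\big(\kappa_k\tilde P_{x^{-1}y}\big)(x).
\]
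Then $v_k(xz)=\kappa_k(x)P_z(x)$ for $x\in B_k$ and $z\in C_k$. The set
$Y_k=B_k^\circ C_k$ has measure at least $1-4\cdot2^{-k}$, and \eqref{compare} yields
\begin{equation}\label{step}
  c_{k+1}(g,y)=c_k(g,y)\,\e(\partial_gv_k(y))\qquad(y\in Y_k,\ \bar g\in F_k).
\end{equation}
Substituting $sx$ for $x$ in the sum defining $v_k(sy)$, and iterating, we find
\[
  \partial_{\mathbf s}v_k(y)
  =\sum_{x\in Q}\partial_{\mathbf s}\big(\kappa_k\tilde P_{x^{-1}y}\big)(x)
  \qquad(\mathbf s\in S^m).
\]
The term indexed by $x$ is a signed sum of the values of
$\kappa_k\tilde P_{x^{-1}y}$ at the points $qx$, where $q$ runs through a list of
$2^m$ elements of $Q$ depending only on $\mathbf s$. If the value at $qx$ is nonzero,
then $qx\in B_k$ and $qy\in qxU_k$. For given $q$ and $y$ this determines $x$. So at
most $2^m$ terms are nonzero, and Lemma \ref{cutoff} (ii) gives
\begin{equation}\label{small}
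  \|\partial_{\mathbf s}v_k\|_\infty\leq2^{m-k}.
\end{equation}

\emph{Step 4: the limit.} Put
\[
  b_k(g,y)=c_k(g,y)\,\e\Big(-\sum_{j<k}\partial_gv_j(y)\Big).
\]
Almost every $y$ lies in $Y_k$ for all large $k$. By \eqref{step}, $b_k(g,y)$ is then
eventually constant; call the limit $b(g,y)$. By \eqref{onN} and \eqref{local}, $b$
is a cocycle with $b(n,y)=\chi_y(n)$, and almost everywhere
\[
  \Delta_{s_1}\cdots\Delta_{s_{m-1}}b(s_m,\cdot)
  =\e\Big(-\sum_{j\geq1}\partial_{\mathbf s}v_j\Big)\qquad(\mathbf s\in S^m).
\]
By \eqref{small} the right-hand side lies in $\uC(L)\subset\D(Y)$. By Lemma
\ref{rules} (ii), a $\T$-valued function $f$ belongs to $\D(Y)$ as soon as
$\Delta_sf\in\D(Y)$ for all $s\in S$. Applying this $m-1$ times gives
$b(s,\cdot)\in\D(Y)$ for $s\in S$. The cocycle identity extends this to all of $G$.
\end{proof}

\section{Canonical models for distal systems}

We now prove Theorem A in a form which also covers systems that are not distal. Write
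$\Mod(X)$ for the Gelfand space of $\D(X)$.

\begin{theorem}\label{main}
Let $(X;G)$ be an ergodic system satisfying (a), (b) or (c) of Theorem A. Then
$\cD(X)$ contains $\uL^\infty(Z)$ for every distal factor $Z$ of $X$. In particular,
if $X$ is distal, then $\Mod(X)$ is a minimal distal model of $X$.
\end{theorem}

The following lemma handles a single step of the tower.

\begin{lemma}\label{onestep}
Let $(X;G)$ be separable and let $Y$ be an ergodic factor with a distal model. Assume
that $G$ is virtually abelian, or that $G$ is finitely generated and virtually
nilpotent, or that $G$ is amenable and $Y$ is free. If $f\in\uL^\infty(X)^d$
satisfies \eqref{eigen} for a cocycle $c$ over $Y$, then $f\in\cD(X)^d$.
\end{lemma}

\begin{proof}
In all three cases $G$ is amenable. Whether or not $Y$ is ergodic, the conclusion
follows from this statement:
\begin{itemize}
\item[$(*)$] Some cocycle cohomologous to $c$ coincides on almost all stabilizers
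with a cocycle $b$ whose entries lie in $\D(Y)$.
\end{itemize}
Indeed, by Remark \ref{metrizable}, $b$ is a continuous cocycle on a metrizable
distal model $L$ of $Y$. Theorem \ref{cocycle} gives $u$ such that $c^u$ has entries
in $\uC(L)\subset\D(X)$. As $(uf)\circ g=c^u(g)\,uf$, Lemma \ref{rules} (ii) shows
that $uf\in\D(X)^d$. The entries of $u^{-1}$ lie in $\uL^\infty(Y)\subset\cD(X)$, so
$f\in\cD(X)^d$.

If $Y$ is free, then $(*)$ holds with $b=1$. In the other two cases we may pass to a
subgroup of finite index whenever we wish. Such a subgroup splits $Y$ into finitely
many ergodic parts, and by Lemma \ref{rules} (iii) and (iv) it is enough to treat
each part together with its preimage in $X$.

If $G_y$ is almost everywhere equal to a normal subgroup $N$, then
$\pi_y=c(\cdot,y)|_N$ is a unitary representation of $N$, and
\begin{equation}\label{conjugate}
  \pi_{gy}(n)=c(g,y)\,\pi_y(g^{-1}ng)\,c(g,y)^{-1}.
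\end{equation}
Unitaries diagonalizing these representations will be chosen measurably in $y$. This
is possible because continuous surjections between compact metrizable spaces have
Borel sections.

\emph{The virtually abelian case.} We may assume that $G$ is abelian. The fixed set
of each element is then invariant, so $G_y$ is almost everywhere one subgroup $N$. By
\eqref{conjugate} and ergodicity, the trace of $\pi_y(n)$ does not depend on $y$.
Hence there are $\chi_1,\dots,\chi_d\in\widehat N$ and a measurable $u$ with
$c^u(n,y)=\diag(\chi_i(n))$ for $n\in N$. Extending each $\chi_i$ to a character of
$G$ gives a constant cocycle $b$ as in $(*)$.

\emph{The virtually nilpotent case.} Finitely generated nilpotent groups are
virtually torsion-free, so we may assume that $G$ is torsion-free and nilpotent. It
has only countably many subgroups. By ergodicity almost all stabilizers lie in one
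conjugacy class, which is finite because its members occur with equal probability.
After passing to the intersection of their normalizers, $G_y$ is almost everywhere a
normal subgroup $N$.

Let $N_0$ be the intersection of the kernels of all homomorphisms from $N$ to the
symmetric group $\mathfrak S_d$. It has finite index in $N$ and is normal in $G$.
Finite-dimensional unitary representations of nilpotent groups are monomial
\cite[Chapter 1]{Weh73}, so each $\pi_y|_{N_0}$ is a sum of characters. Choose
torsion-free subgroups of finite index in $G/N_0$ and in $G/N$, and let $G'$ be the
intersection of their preimages. Then $G'\cap N\subset N_0$, and $G'/(G'\cap N)$ is
torsion-free. Passing to $G'$, we may thus assume that $G/N$ is torsion-free and that
each $\pi_y$ is a sum of characters.

To order these characters, consider
\[
  \tilde Y=\{(y,\chi_1,\dots,\chi_d)\in Y\times\widehat N^d:
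  \pi_y\cong\chi_1\oplus\dots\oplus\chi_d\}.
\]
Its fibers over $Y$ are single $\mathfrak S_d$-orbits, and we give them the uniform
measure. By \eqref{conjugate}, the diagonal action of $G$ makes $\tilde Y$ an
extension of $Y$. Its stabilizers are still $N$, as $N$ acts trivially on
$\widehat N$. The functions $\phi_{i,n}=\chi_i(n)$ on $\tilde Y$ satisfy
\[
  \phi_{i,n}\circ g=\phi_{i,\,g^{-1}ngn^{-1}}\cdot\phi_{i,n}.
\]
By Lemma \ref{rules} (ii) and induction along the upper central series of $G$, they
all lie in $\D(\tilde Y)$. Together with $\D(Y)$ they generate the $\sigma$-algebra
of $\tilde Y$, so $\tilde Y$ has a distal model.

Theorem \ref{prescribed}, applied to the maps $\chi_i\colon\tilde Y\to\widehat N$,
gives cocycles $b_1,\dots,b_d$. After diagonalizing $\pi_y$ measurably over
$\tilde Y$, we see that $(*)$ holds over $\tilde Y$ with $b=\diag(b_i)$. Hence
$f\in\cD(\tilde X)^d$ for the fiber product $\tilde X=X\times_Y\tilde Y$.

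Finally, $\mathfrak S_d$ acts on $\tilde X$, commutes with $G$, and has
$\uL^\infty(X)$ as its fixed algebra. By Lemma \ref{rules} (i), averaging over
$\mathfrak S_d$ maps $\D(\tilde X)$ into $\D(X)$. This averaging is an
$\uL^1$-contraction fixing $f$, so $f\in\cD(X)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Theorem A]
Let $(Z_\eta)$ be a tower for $Z$. We show by transfinite induction that
$\uL^\infty(Z_\eta)\subset\cD(X)$. This is clear for $\eta=0$ and at limit ordinals.

Assume it for $\eta$, and let $f\in\uL^\infty(Z_{\eta+1})^d$ satisfy \eqref{eigen}
with a cocycle $c$ over $Z_\eta$. Since $G$ is countable, there is a separable
subalgebra $A\subset\D(X)$ whose $\uL^1$-closure contains all entries of $c$ and, in
case (c), the given free factor. Let $Y$ be the factor generated by $A$, and $X'$ the
factor generated by $A$ and $f$. Lemma \ref{onestep} applies to $X'$ and $Y$ and
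gives $f\in\cD(X')^d\subset\cD(X)^d$. The entries of such vectors $f$ span a dense
subspace of $\uL^1(Z_{\eta+1})$, which completes the induction.

If $X$ is distal, then $\D(X)$ is therefore dense in $\uL^1(X)$. By Proposition
\ref{largest}, $\Mod(X)$ is a minimal distal model and has every distal model as a
factor. By Lemma \ref{rules} (i), an extension $\uL^\infty(Y)\to\uL^\infty(X)$
restricts to an embedding $\D(Y)\to\D(X)$. It thus induces a factor map
$\Mod(X)\to\Mod(Y)$, compatibly with composition. The metrizable model comes from
Remark \ref{metrizable}.
\end{proof}

\begin{remark}
For $G=\Z$ the canonical model of \cite{EK22a} is built level by level along a tower.
It is a factor of $\Mod(X)$, whose definition involves no tower.
\end{remark}

\section{Distal systems without distal models}

In the nilpotent case we used that $G$ acts distally on $\widehat N$. Our
counterexamples come from measures on $\widehat N$ which are measurably distal
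although their support is not topologically distal. Finite-dimensional
representations of normal subgroups were used as an obstruction to distality by Abels
\cite{Abe83}, who asked which groups have an effective distal action.

\begin{proposition}\label{obstruction}
Let $G=N\rtimes Q$ with $N$ abelian. Let $\nu$ be a $Q$-invariant probability measure
on $\widehat N$ such that $(\widehat N,\nu;Q)$ is ergodic and distal. Suppose that
the support of $\nu$ contains the trivial character and at least one other point.
Then $G$ has a separable ergodic distal system without a distal model.
\end{proposition}

\begin{proof}
By ergodicity, the closure of $y(N)$ is the same subgroup $C\neq\{1\}$ of $\T$ for
almost all $y\in\widehat N$. Give $X=\widehat N\times C$ the product of $\nu$ and
Haar measure, and the action
\[
  n(y,z)=(y,y(n)z),\qquad q(y,z)=(qy,z)\qquad(n\in N,\ q\in Q).
\]
The $N$-invariant functions depend on $y$ only, so $X$ is ergodic. Each character of
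$C$ generates an invariant $\uL^\infty(\nu)$-module, so $X$ is distal.

Suppose that $X$ has a distal model. Then it has a minimal metrizable one $K$, which
by \cite{Fur63} is obtained from a point by isometric extensions and projective
limits. The group $N$ acts nontrivially on $K$, and the first level where it does so
is a successor. We obtain an isometric extension $K'\to L$ of factors of $K$ such
that $N$ acts trivially on $L$ but not on $K'$. For an isometric extension of minimal
systems, the finitely generated invariant $\uC(L)$-submodules have dense union in
$\uC(K')$ (see \cite[Theorem 7.2]{EK22b}; such extensions are open). We reach a
contradiction by showing that $N$ acts trivially on each such module $M$.

Let $f_1,\dots,f_r$ generate $M\subset\uL^\infty(X)$. The functions in $\uC(L)$ are
$N$-invariant and so depend on $y$ only. Hence, for almost all $y$, the span $M_y$ of
the functions $f_i(y,\cdot)$ in $\uL^2(C)$ is invariant under translation by $y(N)$,
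and thus by $C$. So $M_y$ is spanned by a finite set $\Lambda$ of characters of $C$.
Since $M_{qy}=M_y$ for $q\in Q$, this set is the same for almost all $y$. Fourier
expansion in $z$ now gives, almost everywhere,
\[
  |f_i\circ n-f_i|(y,z)\leq\|f_i\|_\infty\sum_{\lambda\in\Lambda}|\lambda(y(n))-1|.
\]
The trivial character lies in the support of $\nu$. So for each finite $F\subset N$
the function $\sum_i\sum_{n\in F}|f_i\circ n-f_i|\in\uC(K')$ has essential infimum
$0$, and therefore has a zero. By compactness, the closed set
\[
  \{x\in K': f(nx)=f(x)\text{ for all }f\in M,\ n\in N\}
\]
is nonempty. It is $G$-invariant, because $M$ is invariant and $N$ is normal. By
minimality it equals $K'$.
\end{proof}

The next lemma provides suitable measures. For toral automorphisms it is a special
case of the universality theorem of Quas and Soo \cite[Theorem 2]{QS16}, which
extends work of Lind and Thouvenot. We need solenoids as well and give a direct
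proof. Let $\tau$ denote the shift, $(\tau y)_k=y_{k+1}$.

\begin{lemma}\label{measure}
Let $p$ be an irreducible element of $\Z[t]$, possibly a prime number, which vanishes
neither at $0$ nor at a root of unity. Then
$\Omega=\{y\in(\R/\Z)^\Z:p(\tau)y=0\}$ carries a fully supported ergodic
$\tau$-invariant measure with discrete spectrum.
\end{lemma}

\begin{proof}
The group $\Omega$ is dual to $R=\Z[t^{\pm1}]/(p)$ under the pairing
$(r(\tau)y)_0$. The ring $R$ is a finitely generated domain of Krull dimension one.
So for $0\neq r\in R$ the ring $R/rR$ is finite, and $r(\tau)$ has finite kernel in
$\Omega$.

Let $\|\cdot\|$ be the distance to $0$ in $\R/\Z$. For periodic $y\in\Omega$ let
$|y|$ be the mean of $\|y_k\|$ over a period, and put
$V_\varepsilon=\{y\in\Omega\text{ periodic}:|y|<\varepsilon\}$. We claim that each
$V_\varepsilon$ is dense. The set
$H=\bigcap_{\varepsilon>0}\overline{V_\varepsilon}$ is a closed subgroup. So it
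suffices to find, for each $0\neq r\in R$, a point $y\in H$ with
$(r(\tau)y)_0\neq0$.

The operator $p(\tau)$ is invertible on real $q$-periodic sequences for every $q$.
Let $\gamma^{-1}$ be the sum of the absolute values of the coefficients of $p$. Every
nonzero periodic $y\in\Omega$ has a coordinate with $\|y_k\|\geq\gamma$, since
otherwise $p(\tau)$ would annihilate its lift to $(-\gamma,\gamma)^\Z$.

Let $w^q=p(\tau)^{-1}\mathbf 1_{q\Z}$. Modulo $1$, the shifts of $w^q$ generate the
group $\Omega_q$ of $q$-periodic points of $\Omega$. Its order is
\[
  \prod_{\zeta^q=1}|p(\zeta)|=|a|^q\prod_\lambda|\lambda^q-1|,
\]
where $a$ is the leading coefficient and $\lambda$ runs through the roots of $p$. By
recurrence in a torus, we can let $q\to\infty$ along a sequence with
$\lambda^q\to\lambda$ for all roots of modulus one. Along it the order of $\Omega_q$
tends to infinity, because $|a|\prod_\lambda\max(1,|\lambda|)>1$ by Kronecker's
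theorem.

Fix $l\geq1$ and let $y^q\in\Omega$ be $(\tau^l-1)w^q$ modulo $1$. Up to a
polynomial, $(t^l-1)/p(t)$ equals
$\sum_\lambda(\lambda^l-1)\,p'(\lambda)^{-1}(t-\lambda)^{-1}$. The periodic sequence
$(\tau-\lambda)^{-1}\mathbf 1_{q\Z}$ takes the values $\lambda^{k-1}/(1-\lambda^q)$
for $1\leq k\leq q$, and their mean modulus is $O(1/q)$ if $|\lambda|\neq1$. Along
our sequence we therefore have
\[
  \limsup_q|y^q|\leq\sum_{|\lambda|=1}
  \frac{|\lambda^l-1|}{|p'(\lambda)|\,|\lambda-1|}.
\]
By recurrence again, this is less than $\varepsilon$ for suitable $l$. Moreover,
$r(\tau)y^q\neq0$ for large $q$, since otherwise $\Omega_q$ would lie in the finite
kernel of $r(\tau)(\tau^l-1)$. A shift of $y^q$ is then a point $y\in V_\varepsilon$
with $\|(r(\tau)y)_0\|\geq\gamma$. Taking an accumulation point as
$\varepsilon\to0$ proves the claim.

Use the metric $\varrho(y,y')=\sum_k2^{-|k|}\|y_k-y_k'\|$ on $\Omega$. By the claim
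we can recursively choose periodic points $z^j\in\Omega$, with periods
$q_1\mid q_2\mid\cdots$, such that $|z^{j+1}-z^j|<2^{-j}/q_j$ and such that each
nonempty open set contains $z^j$ for infinitely many $j$. Let $W$ be the profinite
completion of $\Z$ with Haar measure, and let $\phi_j\colon W\to\Omega$ be the
continuous extension of $k\mapsto\tau^kz^j$. Then
$\int\varrho(\phi_{j+1},\phi_j)=3|z^{j+1}-z^j|$. So $\phi_j$ converges almost
everywhere to an equivariant map $\phi$, and
$\int\varrho(\phi,\phi_j)\leq6\cdot2^{-j}/q_j$.

The distribution of $\phi$ defines a factor of the odometer $W$, so it is ergodic and
has discrete spectrum. As $\phi_j=z^j$ on a set of measure $1/q_j$, the point $z^j$
is within $6\cdot2^{-j}$ of its support. Hence the support is $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem B]
One implication is part of Theorem A. Suppose that $G$ is not virtually nilpotent.
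Then the cyclic quotient is infinite, so $G=N\rtimes\Z$ for a finitely generated
$\Z[t^{\pm1}]$-module $N$.

If each of the finitely many minimal primes over the annihilator of $N$ contained
some $t^k-1$ with $k\geq1$, then some $(t^k-1)^j$ would annihilate $N$, and
$N\rtimes k\Z$ would be nilpotent. So there is a prime $\mathfrak p$ containing the
annihilator but no such $t^k-1$. It is not maximal, since maximal ideals have finite
residue fields. If $\mathfrak p=0$, replace it by $(2)$. Now $\mathfrak p$ has height
one, so $\mathfrak p=(p)$ with $p$ as in Lemma \ref{measure}.

Let $R=\Z[t^{\pm1}]/(p)$. By Nakayama's lemma, the tensor product of $N$ with the
field of fractions of $R$ is nonzero. Applying a linear functional and clearing
denominators gives a nonzero module homomorphism $N\to R$. Its dual
$\Omega\to\widehat N$ is a nontrivial continuous homomorphism intertwining $\tau$
with a generator of $\Z$. The image $\nu$ of the measure from Lemma \ref{measure} is
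ergodic, has discrete spectrum, and has a nontrivial subgroup as its support.
Proposition \ref{obstruction} applies.
\end{proof}

\begin{example}
Let $G=\Z^2\rtimes_A\Z$ with
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Here the system $X$
just constructed is free. Indeed, the map $\Omega\to\widehat N$ has finite kernel, so
the ergodic measure $\nu$ has infinite support and hence no atoms. Elements outside
$N=\Z^2$ fix only finitely many points of $\widehat N$. For $0\neq n\in N$, the sets
$\{y:y(A^kn)=1\}$, $k\in\Z$, have equal measure and pairwise finite intersections, so
they are null. Thus in Theorem A (c) it is not enough that $X$ itself is free.

On the other hand, $G$ is residually finite, so it has a free ergodic profinite
action. By Theorem \ref{main}, an ergodic joining of $X$ with this action has a
distal model. For this group, therefore, having a distal model does not pass to
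factors.
\end{example}

\begin{remark}
We do not know whether Theorem A holds for all countable nilpotent groups; Section 3
uses finite generation throughout. Nor do we know for which finitely generated
solvable groups it holds. That question touches Furstenberg's $\times2,\times3$
problem. An atomless measure on $\R/\Z$ invariant under both maps has full support by
\cite{Fur67}. If it is ergodic and its natural extension is distal, then Proposition
\ref{obstruction} applies to $\Z[1/6]\rtimes\Z^2$. A proof of the conclusion of
Theorem A for this group would therefore exclude all such measures.
\end{remark}

\end{document}
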